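\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}

\title{Generalized Kramers equations at arbitrary friction:\\ relaxation rates and nonlinear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal Kramers equation associated with a generalized entropy, in a class containing the Boltzmann entropy and all Tsallis entropies with $q>1$. We prove that, for any friction, its solutions relax at a uniform exponential rate if and only if the free energy of the corresponding Smoluchowski equation is controlled by its dissipation. The rate is explicit, and it is optimal up to a universal factor when the potentials are convex. The result holds for all data of finite free energy and finite second moment. It requires neither convex potentials, nor weak coupling, nor bounds on the density. A local version covers metastable states. In a periodic domain, we obtain a nonlinear form of the equivalence between dynamical and thermodynamical stability.
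\end{abstract}

\section*{1. Introduction}

Particles with long-range interactions in contact with a heat bath may have several equilibria, and the time they need to reach one of them depends strongly on the friction. Chavanis \cite{gt,source} described such systems, for a convex entropy density $C(f)$, by the generalized Kramers equation
\begin{equation}\label{kramers}
\partial_tf+v\cdot\nabla_xf-\nabla\Phi\cdot\nabla_vf=\xi\,\nabla_v\cdot\bigl(\nabla_v\Pi(f)+vf\bigr),\qquad \Phi=V+u*\rho .
\end{equation}
Here $\rho=\int f\,dv$, $\Pi(f)=fC'(f)-C(f)$, $\xi>0$ is the friction, and the temperature is absorbed in $C$. He derived an H-theorem and showed formally that the linearly stable states are the minima of the free energy. He also obtained a generalized Smoluchowski equation as $\xi\to\infty$. These arguments give no rate and do not treat finite perturbations. The obstacle is that the dissipation vanishes at every local equilibrium.

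Much is now known for the Boltzmann entropy. Villani's method \cite{villani} gives exponential decay under a logarithmic Sobolev inequality, also for mean-field equations near local minima \cite{MR}. Its rate involves a two-sided bound on the Hessian of the potential. Rates of the optimal order were found in $L^2$ by Cao, Lu and Wang \cite{CLW}. In entropy they were found by Lu \cite{lu} for convex $V$, and by Monmarch\'e \cite{monmarche} for convex mean-field energies. Li and Lu \cite{LL} allow $\nabla^2V\ge-\kappa$ in the linear equation, provided that the Talagrand constant exceeds $\kappa$. This condition excludes a double well at low temperature.

Less is known for other entropies. For $\Pi=f^q$ without interaction, existence and the diffusion limit are treated in \cite{BDM}. Brigati, Carlier and Dolbeault \cite{BCD} prove convergence without a rate in a harmonic potential, for data trapped between two equilibria. Carrillo, Koo and Song \cite{CKS} obtain exponential convergence on the torus with $\Phi=0$. They assume that $\rho$ stays between two positive constants and that the local energy and entropy stay bounded, and their rate depends on these bounds.

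We remove these restrictions. Let $\lambda$ be the constant in the inequality between free energy and dissipation for the Smoluchowski equation, and let $-\kappa$ bound the curvature of the potential energy from below. We prove that the excess free energy of \eqref{kramers} satisfies
\begin{equation}\label{rate}
E(t)\le e^{1-rt}E(0),\qquad r=\frac{\lambda\,\xi}{\xi^2+\omega\xi+\frac32\omega^2},\qquad \omega=\sqrt{\lambda+\kappa}
\end{equation}
(Theorem \ref{main}). No relation between $\lambda$ and $\kappa$ is needed, and the entropy and the dimension enter only through $\lambda$. Theorem \ref{converse} gives the converse and the optimality. Theorem \ref{stab} turns the stability criterion of \cite{source} into a nonlinear statement.

The proof differentiates a Wasserstein distance twice in time. This idea comes from \cite{CCT} for the damped Euler equations and from \cite{lu} for the Kramers equation. For $C=f\ln f$ and $u=0$, our Proposition \ref{evi} is the kinetic evolution variational inequality of \cite{LL}. We add two ingredients. The first is a pointwise inequality for the pressure tensor, which replaces the Gaussian computations of those papers. The second is to minimize over the comparison measure instead of fixing it at equilibrium. This produces the Moreau envelope of the free energy, a tool familiar in weakly convex optimization \cite{DD}. It plays here the part of the resolvent in the linear method of \cite{DMS}.

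\section*{2. The free energy functional}

The position $x$ lies in $\R^d$ or in $\T^d=\R^d/\mathbb Z^d$, and the total mass is one. The letters $c,K$ denote positive constants that may change from line to line. We assume the following throughout.

\medskip
(A1) $C$ is continuous on $[0,\infty)$ and of class $C^2$ on $(0,\infty)$, with $C(0)=0$ and $C''>0$. For some $k\ge1$, $\ \Pi(f)\le f\,\Pi'(f)\le k\,\Pi(f)$.

(A2) $V$ and $u$ are of class $C^2$ with bounded second derivatives, and $u$ is even. We fix $\kappa_V\in\R$ and $\kappa_u\ge0$ with $\nabla^2V\ge-\kappa_V$ and $\nabla^2u\ge-\kappa_u$, and a number $\kappa\ge\max(0,\kappa_V+\kappa_u)$.
\medskip

By (A1), $\Pi(f)/f$ is nondecreasing and $\Pi(af)\le a^k\Pi(f)$ for $a\ge1$. Since $\Pi(f)/f$ is the derivative of $C(f)/f$ with respect to $\ln f$, it follows that
\begin{equation}\label{growth}
C(f)\ge C(1)f+\Pi(1)f\ln f,\qquad \Pi(f)\le K\bigl(f+C(f)_+\bigr).
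\end{equation}

As in \cite[Sec.~4]{source}, we first minimize over the velocities. For $g(v)\ge0$, set
\[
h[g]=\int\Bigl(\tfrac12|v|^2g+C(g)\Bigr)dv,\qquad \psi(\rho)=\min\Bigl\{h[g]:\int g\,dv=\rho\Bigr\}.
\]
Let $C^*(s)=\sup_{f\ge0}(sf-C(f))$ and $\hat p(\mu)=\int C^*(\mu-|v|^2/2)\,dv$. The integral converges because (A1) makes $C^*$ finite and exponentially small at $-\infty$. By Young's inequality, the unique minimizer is the local equilibrium $M_\rho=(C^*)'(\mu-|v|^2/2)$, where $\rho=\hat p'(\mu)$, and $\psi(\rho)=\mu\rho-\hat p(\mu)$. The pressure is $p=\rho\psi'-\psi=\hat p(\mu)$.

Moreover $\psi\in C^2(0,\infty)$ and $\psi''=p'/\rho>0$. To see this, write $\hat p'(\mu)=c\int_0^\infty(C^*)'(\mu-t)\,t^{d/2-1}dt$. Differentiate the first factor for $t$ near $0$, and transfer the derivative to the second factor elsewhere.

\begin{lemma}\label{convex}
The function $\mathsf e(\rho)=\psi(\rho)/\rho$ is an increasing convex function of $\ln\rho$.
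\end{lemma}

\begin{proof}
At $s=C'(f)$ we have $(\ln C^*)'(s)=f/\Pi(f)$, which is nonincreasing. Thus $C^*$ is log-concave and nondecreasing, and $C^*(\mu-|v|^2/2)$ is log-concave in $(\mu,v)$. Marginals of log-concave functions are log-concave \cite{prekopa}, so $\hat p$ is log-concave. Hence $d\mathsf e/d\ln\rho=p/\rho=\hat p/\hat p'$ is positive and nondecreasing.
\end{proof}

Put $\cU[\rho]=\int\psi(\rho)\,dx$ and $\cV[\rho]=\int(V+\frac12u*\rho)\rho\,dx$. The free energies in phase space and in physical space, and their difference, are
\[
\cF[f]=\int h[f]\,dx+\cV[\rho],\qquad F[\rho]=\cU[\rho]+\cV[\rho],\qquad H=\cF[f]-F[\rho].
\]
Let $j=\int vf\,dv$. Centering $f(x,\cdot)$ at its mean velocity gives
\begin{equation}\label{current}
\int\frac{|j|^2}{\rho}\,dx\le2H .
\end{equation}

Let $W$ be the quadratic Wasserstein distance on the space $\mathcal P_2$ of probability measures with finite second moment, and set $F=+\infty$ on measures without a density. If $\mathsf x,\mathsf y$ are random vectors with laws $\rho,\sigma$ (modulo $\mathbb Z^d$ on the torus), Taylor's formula and (A2) give
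\begin{equation}\label{potential}
\mathbb E\bigl[\nabla\Phi(\mathsf x)\cdot(\mathsf y-\mathsf x)\bigr]\le\cV[\sigma]-\cV[\rho]+\frac\kappa2\,\mathbb E|\mathsf y-\mathsf x|^2,\qquad\Phi=V+u*\rho .
\end{equation}
Similarly, the form $I(\eta)=\frac12\int\eta\,(u*\eta)$ satisfies $|I(\rho-\sigma)|\le KW^2(\rho,\sigma)$.

Lemma \ref{convex} implies that $\psi(\rho)\ge\psi(1)\rho+p(1)\rho\ln\rho$, so $\cU$ is lower semicontinuous and bounded below on bounded sets. It also implies McCann's condition that $s^d\psi(s^{-d})$ be convex and nonincreasing. Therefore $F$ is $(-\kappa)$-convex along geodesics \cite{mccann,AGS}. Its slope $|\partial F|(\rho)=\limsup_{\sigma\to\rho}(F[\rho]-F[\sigma])_+/W(\rho,\sigma)$ is then lower semicontinuous, and \cite[Sec.~2.4]{AGS}
\begin{equation}\label{hwi}
F[\rho]-F[\sigma]\le|\partial F|(\rho)\,W(\rho,\sigma)+\frac\kappa2W^2(\rho,\sigma).
\end{equation}
One has $|\partial F|^2=\int|\nabla p+\rho\nabla\Phi|^2/\rho\,dx$ \cite[Sec.~10.4]{AGS}. This is $\xi$ times the dissipation of the Smoluchowski equation $\xi\partial_t\rho=\nabla\cdot(\nabla p+\rho\nabla\Phi)$. We call $\rho$ a critical point if $|\partial F|(\rho)=0$, which is the condition of hydrostatic balance. The inequality announced in the Introduction is
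\begin{equation}\label{PL}
0\le2\lambda\,(F[\rho]-F_*)\le|\partial F|^2(\rho),
\end{equation}
required at points where $F$ is finite. It is often named after Polyak and \L ojasiewicz.

\section*{3. Generalized Kramers equation}

Let $z=(x,v)$ in the whole space and $z=v$ on the torus, and let $L^1_2$ be the space $L^1$ with weight $1+|z|^2$. By a {\it solution} we mean a curve of probability densities $f\in C([0,\infty);L^1_2)$ with $\cF[f_0]<\infty$ that satisfies \eqref{kramers} in distributions and obeys the H-theorem
\begin{equation}\label{Hthm}
\cF[f_t]+\xi\int_s^t\mathcal D[f]\,dt'\le\cF[f_s]\quad(0\le s\le t),\qquad \mathcal D[f]=\iint\frac{|\nabla_v\Pi(f)+vf|^2}{f}.
\end{equation}
By (A1), $h$ is $1$-convex along geodesics. It therefore satisfies, for every mass, the generalized logarithmic Sobolev inequality $\int|\nabla\Pi(g)+vg|^2/g\ge2(h[g]-\psi(\rho))$; see \cite{CJMTU} and \cite[Secs.~2.4, 10.4]{AGS}. Thus $\mathcal D\ge2H$. Combining also the continuity equation with \eqref{current}, we have
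\begin{equation}\label{basic}
\frac{d\cF}{dt}\le-2\xi H,\qquad W(\rho_s,\rho_t)\le\int_s^t\sqrt{2H}\,dt' .
\end{equation}
Our theorems apply to every solution, so uniqueness is not needed.

\begin{proposition}\label{exist}
Every probability density $f_0\in L^1_2$ with $\cF[f_0]<\infty$ is the initial value of a solution.
\end{proposition}

\begin{proof}
We adapt the splitting scheme of \cite{BCD}. The Vlasov equation ($\xi=0$) is well posed under (A2) \cite{dobrushin}. It transports $f$ by a volume-preserving flow and conserves $\cF$.

For the homogeneous equation $\partial_tg=\xi\nabla\cdot(\nabla\Pi(g)+vg)$ we use the classical theory of nonlinear diffusion \cite{CJMTU,vazquez,AGS}. It defines a mass-preserving semigroup $B_t$ of $L^1$ contractions, which satisfies the H-theorem for $h$ and
\[
B_t[g(\cdot+b)]=(B_tg)(\cdot+e^{-\xi t}b),\qquad\int(B_tg-ne^{d\xi t})_+\le\int(g-n)_+\quad(n>0).
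\]
Let $f^\epsilon$ follow the two evolutions alternately, at double speed, on intervals of length $\epsilon$. The estimates below are uniform in $\epsilon$ and in $t\le t_1$, for any fixed $t_1$.

{\it Large values.} Let $\Lambda=e^{2d\xi t_1}$ and $\Gamma_n(f)=\int_n^\infty(f-s)_+C''(s)\,ds$. We have $\iint(f^\epsilon_t-\Lambda s)_+\le\iint(f_0-s)_+$ and $C''(\Lambda s)\le k\Lambda^{k-2}C''(s)$. Hence $\iint\Gamma_{\Lambda n}(f_t^\epsilon)\le k\Lambda^{k-1}\iint\Gamma_n(f_0)$, which tends to $0$ as $n\to\infty$. Since $C_+\le\Gamma_n+K_nf$, \eqref{growth} gives, for every measurable set $Z$,
\begin{equation}\label{ui}
\iint_Z\bigl(C(f_t^\epsilon)_++\Pi(f_t^\epsilon)\bigr)\le\delta_n+K_n\iint_Zf_t^\epsilon,\qquad\delta_n\to0 .
\end{equation}

{\it Tails.} By \eqref{ui} and Gronwall's lemma, the second moments are bounded. The drift is then at most $K|z|$ for $|z|\ge1$. For $R\ge1$ and $\chi=(|z|-Re^{Kt})_+^2$,
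\[
\frac d{dt}\iint\chi f^\epsilon\le2K\iint\chi f^\epsilon+4d\xi\iint_{|z|>R}\Pi(f^\epsilon).
\]
With \eqref{ui}, this shows that $\iint_{|z|>R}|z|^2f_t^\epsilon\to0$ uniformly as $R\to\infty$.

{\it Translations.} Regard the potential generated by $f^\epsilon$ as given. The scheme is then an $L^1$ contraction. It multiplies the total variation of any datum by at most $e^{Kt}$, by the bound on $\nabla^2\Phi$ and the translation property of $B_t$. Approximating $f_0$ by functions of bounded variation, we see that translations act equicontinuously on the $f^\epsilon_t$.

The $f_t^\epsilon$ thus lie in a compact subset of $L^1_2$, and they are equi-Lipschitz in time as distributions. A subsequence converges in $C([0,t_1];L^1_2)$ for every $t_1$. We have $C_-\le K(f+f^{1-\beta})$ for small $\beta>0$, and $f\mapsto f^{1-\beta}$ is continuous from $L^1_2$ to $L^1$. Together with \eqref{ui}, this shows that $C(f^\epsilon_t)$ and $\Pi(f^\epsilon_t)$ converge in $L^1$ for every $t$. The indicators of the two phases tend weakly to $1/2$, so the limit solves \eqref{kramers}. Finally $\mathcal D$ is the supremum over test fields $\phi$ of $\iint(2fv\cdot\phi-2\Pi(f)\nabla_v\cdot\phi-f|\phi|^2)$, so \eqref{Hthm} passes to the limit.
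\end{proof}

\section*{4. An inequality for the pressure tensor}

At finite friction, the pressure tensor is neither isotropic nor a function of $\rho$. The following inequality takes the place of the equation of state.

\begin{lemma}\label{pressure}
Let $g(v)\ge0$ have mass $\rho>0$, finite second moment and mean velocity $b$. Let $P=\int(v-b)\otimes(v-b)\,g\,dv$. For every symmetric positive definite matrix $A$, with $J=\det A$,
\[
\int|v|^2g\,dv-P:A\le\rho\,\mathsf e(\rho/J)-\psi(\rho)+2\bigl(h[g]-\psi(\rho)\bigr).
\]
\end{lemma}

\begin{proof}
The function $\tilde g(w)=g(b+A^{-1/2}w)$ has mass $\rho J^{1/2}$. Therefore
\[
\tfrac12P:A+\int C(g)\,dv=J^{-1/2}h[\tilde g]\ge\rho\,\mathsf e(\rho J^{1/2}),
\]
that is, $\int|v|^2g-P:A\le2h[g]-2\rho\,\mathsf e(\rho J^{1/2})$. Now $\ln\rho=\frac13\ln(\rho/J)+\frac23\ln(\rho J^{1/2})$. Lemma \ref{convex} gives $-2\mathsf e(\rho J^{1/2})\le\mathsf e(\rho/J)-3\mathsf e(\rho)$, and the claim follows.
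\end{proof}

\section*{5. The method of moments}

Since $\Pi(f)$ is integrable, we can test \eqref{kramers} against $1$ and $v$ by means of a cutoff. With $S=\int v\otimes v\,f\,dv$ and $N=\rho\nabla\Phi$, we get
\begin{equation}\label{moments}
\partial_t\rho+\nabla\cdot j=0,\qquad\partial_tj+\nabla\cdot S+N+\xi j=0 .
\end{equation}
In \cite[Sec.~9]{source} this system is closed by letting $\xi\to\infty$. We close it by an inequality valid for every $\xi$.

\begin{proposition}\label{evi}
Let $f$ be a solution, let $F[\sigma]<\infty$, and let $w(t)=\frac12W^2(\rho_t,\sigma)$. In distributions on $(0,\infty)$,
\begin{equation}\label{second}
w''+\xi w'\le F[\sigma]-F[\rho_t]+\kappa w+2H .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\sigma$ has bounded support. Otherwise we restrict it to a large ball and dilate it to restore its mass. These approximations converge in $W$ and in free energy.

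{\it Step 1: regularization.} Let $G$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|x|^2/\delta^2})$, so that $|\nabla G|\le G/\delta$. A bar denotes convolution with $G$ in $x$. The barred fields satisfy \eqref{moments}, and $\bar\rho>0$ and $\bar j$ are of class $C^1$ in $(t,x)$. Put
\[
b=\bar j/\bar\rho,\qquad P=\bar S-\bar\rho\,b\otimes b,\qquad a=\partial_tb+b\cdot\nabla b+\xi b .
\]
Then $\bar\rho a=-\nabla\cdot P-\bar N$. The bound on $\nabla G$ and the Cauchy--Schwarz inequality give $|\nabla P|\le K\delta^{-1}\tr\bar S$. By generalized dominated convergence, $\bar\rho a$ is continuous in time with values in $L^1$, as is $\bar\rho b$.

{\it Step 2: an upper barrier.} Fix $t_0>0$. The field $b$ is locally Lipschitz and $\bar\rho b$ is integrable. Hence its flow $X_t$, with $X_{t_0}=\mathrm{id}$, exists for almost every starting point and transports $\bar\rho_{t_0}$ to $\bar\rho_t$ \cite[Prop.~8.1.8]{AGS}. It satisfies $\ddot X_t+\xi\dot X_t=a_t(X_t)$.

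Let $T$ be the optimal map from $\bar\rho_{t_0}$ to $\sigma$. It is the gradient of a convex function. On the torus we use its lift, for which $T-x$ is periodic \cite{cordero}. The function
\[
\ell(t)=\frac12\int|X_t-T|^2\,\bar\rho_{t_0}\,dx
\]
lies above $\bar w(t)=\frac12W^2(\bar\rho_t,\sigma)$ and touches it at $t_0$. We claim that $\ell$ is of class $C^2$ and that, at $t_0$,
\begin{equation}\label{barrier}
\ell''+\xi\ell'=\int\tr\bar S-\int P:DT+\int(T-x)\cdot\bar N ,
\end{equation}
where $DT$ is the distributional derivative.

On the torus all the fields are bounded. Direct differentiation gives $\int\bar\rho|b|^2+\int(x-T)\cdot\bar\rho a$, and an integration by parts gives \eqref{barrier}.

In $\R^d$, write $\ell=\frac12\int|x|^2\bar\rho_t-\int X_t\cdot T\,\bar\rho_{t_0}+\mathrm{const}$. By \eqref{moments}, the operator $\partial_t^2+\xi\partial_t$ sends the first term to the continuous function $\int\tr\bar S-\int x\cdot\bar N$. The functions $b_t(X_t)$ and $a_t(X_t)$ are continuous in $t$ almost everywhere, and their norms in $L^1(\bar\rho_{t_0})$ are continuous by Step 1. By Scheff\'e's lemma they are continuous in that space. As $T$ is bounded, the second term is $C^2$, and it contributes $\int T\cdot(\nabla\cdot P+\bar N)$ at $t_0$. Since $P$ and $\nabla P$ are integrable, we may integrate by parts, and \eqref{barrier} follows.

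{\it Step 3: pressure and force.} The measure $DT$ takes nonnegative symmetric values, and $P\ge0$. Thus $\int P:DT\ge\int P:A\,dx$, where $A$ is its absolutely continuous part. The Jacobian equation $\det A=\bar\rho/\sigma(T)>0$ holds almost everywhere \cite{mccann,cordero}, so $\int\bar\rho\,\mathsf e(\bar\rho/\det A)=\cU[\sigma]$. We apply Lemma \ref{pressure} to $\bar f(x,\cdot)$ and use Jensen's inequality $\int h[\bar f]\le\int h[f]$. This gives
\[
\int\tr\bar S-\int P:DT\le\cU[\sigma]-3\,\cU[\bar\rho]+2\int h[f]\,dx .
\]
Next, let $\mathsf x$ and $\mathsf z$ be independent with laws $\rho_{t_0}$ and $G$, and let $\mathsf y=T(\mathsf x+\mathsf z)$, whose law is $\sigma$. Since $\mathbb E\,\mathsf z=0$, the last term of \eqref{barrier} equals $\mathbb E[\nabla\Phi(\mathsf x)\cdot(\mathsf y-\mathsf x)]$. Also $(\mathbb E|\mathsf y-\mathsf x|^2)^{1/2}\le W(\rho,\sigma)+K\delta$. By \eqref{potential}, at $t_0$,
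\begin{equation}\label{approx}
\ell''+\xi\ell'\le F[\sigma]-F[\rho]+2H+3\bigl(\cU[\rho]-\cU[\bar\rho]\bigr)+\frac\kappa2\bigl(W(\rho,\sigma)+K\delta\bigr)^2 .
\end{equation}

{\it Step 4: conclusion.} The right side of \eqref{approx} and $\ell'(t_0)$ are locally bounded functions of $t_0$. The continuous function $\bar w$ is thus touched from above at every point by a function whose second derivative there is locally bounded above. So $\bar w$ is locally semiconcave, and the singular part of $\bar w''$ is nonpositive. At almost every $t_0$ it is twice differentiable, with $\bar w'=\ell'$ and $\bar w''\le\ell''$. Hence \eqref{approx} holds for $\bar w$ in distributions. As $\delta\to0$, $\bar w\to w$ locally uniformly. By Jensen's inequality and lower semicontinuity, $\cU[\bar\rho_t]\to\cU[\rho_t]$ with locally uniform bounds. This proves \eqref{second}.
\end{proof}

\section*{6. Relaxation at arbitrary friction}

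\begin{theorem}\label{main}
Let $f$ be a solution, let $F_*\in\R$ and $\lambda>0$, and put $E(t)=\cF[f_t]-F_*$. Define $r$ by \eqref{rate}. Suppose that \eqref{PL} holds on $\cB$, where $\cB$ is either $\mathcal P_2$ or a closed ball with center $\rho_0$ and radius $R>5\sqrt{E(0)/(r\xi)}$. Then there is $\rho_\infty\in\cB$ with $F[\rho_\infty]=F_*$ such that, for all $t\ge0$,
\[
0\le E(t)\le e^{1-rt}E(0),\qquad W(\rho_t,\rho_\infty)\le4\sqrt{E(t)/(r\xi)} .
\]
Moreover $f_t\to M_{\rho_\infty}$ exponentially fast in $L^1$.
\end{theorem}

We may take $\kappa>0$, since the case $\kappa=0$ follows by letting $\kappa\downarrow0$. The proof uses the Moreau envelope
\begin{equation}\label{moreau}
Y[\rho]=\inf_{\sigma\in\cB}\Bigl\{F[\sigma]-F_*+\frac\kappa2W^2(\rho,\sigma)\Bigr\},\qquad Y(t)=Y[\rho_t].
\end{equation}
The first lemma needs only $F\ge F_*$ on $\cB$.

\begin{lemma}\label{lyap}
Suppose that $\rho_s\in\cB$ for $s\le t$. Then $0\le Y\le E-H$ and $|Y'|\le2\sqrt{\kappa YH}$ on $[0,t]$, and for almost every $s<t$,
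\begin{equation}\label{integral}
\int_s^t(E-Y)\,dt'\le\Bigl(\frac{3E}{2\xi}+2\sqrt{\frac{YH}\kappa}+\frac{\xi Y}\kappa\Bigr)(s).
\end{equation}
\end{lemma}

\begin{proof}
The choice $\sigma=\rho_s$ gives $Y\le E-H$. The function $\sqrt{Y[\cdot]}$ is an infimum of $\sqrt{\kappa/2}$-Lipschitz functions, so \eqref{basic} gives the bound on $Y'$.

Let $y_\sigma(t)$ be the expression in braces in \eqref{moreau}, at $\rho=\rho_t$. Inequality \eqref{second} reads
\begin{equation}\label{linear}
y_\sigma''+\xi y_\sigma'-\kappa y_\sigma\le\kappa\,(3H-E).
\end{equation}
It is linear, and its right side does not depend on $\sigma$. Let $y_0$ solve the corresponding equation, and let $\nu_-<\nu_+$ be the roots of $\nu^2+\xi\nu-\kappa$. Then \eqref{linear} says exactly that $e^{-\nu_-t}(y_\sigma-y_0)$ is a concave function of $e^{(\nu_+-\nu_-)t}$. An infimum of concave functions is concave, so $Y$ also satisfies \eqref{linear}. By \eqref{basic}, the function
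\[
\mathcal L=\frac{3E}{2\xi}+\frac{Y'+\xi Y}{\kappa}
\]
therefore satisfies $\mathcal L'\le Y-E$ in distributions. Since $|Y'|/\kappa\le\xi Y/\kappa+H/\xi$ and $H\le E$, we have $\mathcal L\ge0$. Finally $\mathcal L(s)$ is at most the right side of \eqref{integral}.
\end{proof}

The second lemma is a metric form of the argument of Otto and Villani \cite{OV}.

\begin{lemma}\label{descent}
Suppose that \eqref{PL} holds on $\cB$, and that $\cB$ contains a ball around $\rho$ of radius greater than $\sqrt{2(F[\rho]-F_*)/\lambda}$. Then $Y[\rho]\le\theta\,(F[\rho]-F_*)$, where $\theta=\kappa/\omega^2$.
\end{lemma}

\begin{proof}
Let $\phi=\sqrt{F-F_*}$, $m=\theta\phi(\rho)$ and $\tilde\phi=\max(\phi,m)$. Take $c$ slightly smaller than $\sqrt{\lambda/2}$. Ekeland's principle \cite{ekeland} on the complete space $\cB$ gives $\sigma$ such that
\[
\tilde\phi(\sigma)+cW(\rho,\sigma)\le\phi(\rho),\qquad\tilde\phi\ge\tilde\phi(\sigma)-cW(\cdot,\sigma)\ \text{ on }\cB .
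\]
By the first inequality, $\sigma$ is interior to $\cB$. Suppose that $\phi(\sigma)>m$. Then $\tilde\phi=\phi$ near $\sigma$ by lower semicontinuity, and the second inequality gives $|\partial F|(\sigma)\le2c\,\phi(\sigma)$, contrary to \eqref{PL}. Hence $\phi(\sigma)\le m$ and $cW(\rho,\sigma)\le(1-\theta)\phi(\rho)$. Letting $c\uparrow\sqrt{\lambda/2}$, we obtain
\[
Y[\rho]\le\Bigl(\theta^2+\frac\kappa\lambda(1-\theta)^2\Bigr)\phi(\rho)^2=\theta\,\phi(\rho)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $R=\infty$ if $\cB=\mathcal P_2$. Let $[0,t_1)$ be the maximal interval on which $W(\rho_0,\rho_t)+\sqrt{2E(0)/\lambda}<R$. On it, Lemma \ref{descent} gives $Y\le\kappa(E-H)/\omega^2$. Hence $E-Y\ge\lambda E/\omega^2$ and $2\sqrt{YH/\kappa}\le E/\omega$. For $t<t_1$ and almost every $s<t$, \eqref{integral} becomes
\[
\Theta(s):=\int_s^tE\,dt'\le\frac{\omega^2}\lambda\Bigl(\frac3{2\xi}+\frac1\omega+\frac\xi{\omega^2}\Bigr)E(s)=\frac{E(s)}r .
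\]
We conclude by a classical argument \cite{komornik}. Since $\Theta'\le-r\Theta$, we have $\Theta(s)\le e^{-rs}E(0)/r$. Since $E$ is nonincreasing, $E(t)\le r\Theta(t-1/r)\le e^{1-rt}E(0)$ for $t\ge1/r$. For $t\le1/r$ this bound is trivial.

By \eqref{basic} and the Cauchy--Schwarz inequality, the length of the curve $\rho_t$ over $[n/r,(n+1)/r]\cap[0,t_1)$ is at most $\sqrt{E(n/r)/(r\xi)}$. The total length is thus at most
\[
\Bigl(1+\sum_{n\ge1}e^{(1-n)/2}\Bigr)\sqrt{E(0)/(r\xi)}\le3.55\sqrt{E(0)/(r\xi)} .
\]
Since $r\xi\le\lambda$ and $3.55+\sqrt2<5$, we must have $t_1=\infty$. The curve has a limit $\rho_\infty\in\cB$, and $F[\rho_\infty]=F_*$ by lower semicontinuity. The same estimates, started at time $t$, bound $W(\rho_t,\rho_\infty)$.

Finally, let $f_\infty=M_{\rho_\infty}$ and $g=(f_t+f_\infty)/2$. The spatial density of $g$ lies in $\cB$ by convexity of $W^2$, so $\cF[g]\ge F_*$. This gives
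\[
\iint\Bigl(\tfrac12C(f_t)+\tfrac12C(f_\infty)-C(g)\Bigr)\le\tfrac12E-\tfrac14I(\rho_t-\rho_\infty)\le KE .
\]
The integrand is nonnegative. Where $f_t<f_\infty$, it is at least $c\,\Pi(f_\infty)f_\infty^{-2}(f_\infty-f_t)^2$ by (A1). For $0\le\alpha\le1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{ck}
\tfrac12\|f_t-f_\infty\|_1=\iint(f_\infty-f_t)_+\le K\Bigl(E\iint_{f_\infty>\alpha}\frac{f_\infty^2}{\Pi(f_\infty)}\Bigr)^{1/2}+\iint_{f_\infty\le\alpha}f_\infty .
\end{equation}
The first integral on the right is at most $K\alpha^{1-k}$. The second is at most $\alpha^\beta\iint f_\infty^{1-\beta}\le K\alpha^\beta$ for small $\beta>0$. The choice $\alpha=E^{1/k}$ for large $t$ completes the proof.
\end{proof}

\section*{7. The relaxation time}

Suppose that $F_*=\inf F$ is finite, and let $\lambda\ge0$ be the best constant in \eqref{PL} on $\mathcal P_2$. Define the relaxation time $\tau$ as the infimum of the times $t$ such that $E(t)\le E(0)/2$ for every solution.

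\begin{theorem}\label{converse}
For every $\xi>0$, $\tau$ is finite if and only if $\lambda>0$. If one can take $\kappa=0$, then
\[
\frac18\Bigl(\frac\xi\lambda+\frac1\xi\Bigr)\le\tau\le4\Bigl(\frac\xi\lambda+\frac1\xi\Bigr).
\]
\end{theorem}

Thus uniform exponential relaxation for one value of the friction implies it for all values. For convex potentials, the best choice is $\xi\sim\sqrt\lambda$, whatever the entropy. For the linear equation in $L^2$, a lower bound of order $\lambda^{-1/2}$, with $\lambda$ the spectral gap, is due to \cite{EL}.

\begin{proof}
If $\lambda>0$, Theorem \ref{main} gives $\tau\le(1+\ln2)/r$. For $\kappa=0$ we have $1/r\le\frac32\xi/\lambda+2/\xi$, whence the upper bound.

Conversely, let $t>\tau$, and let $\rho_0$ have finite free energy and finite slope $\gamma$. Take a solution starting from $M_{\rho_0}$, so that $E(0)=F[\rho_0]-F_*$. Put $L(s)=\int_0^s\sqrt{2H}$. By \eqref{hwi} and \eqref{basic},
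\begin{equation}\label{slow}
E(0)-E(s)+H(s)=F[\rho_0]-F[\rho_s]\le\gamma L+\tfrac\kappa2L^2 .
\end{equation}
Hence $L'\le(2\gamma L+\kappa L^2)^{1/2}$. Taking $\kappa>0$ and integrating, we get $L(t)\le\gamma(\cosh(\sqrt\kappa\,t)-1)/\kappa$. Then \eqref{slow} gives $E(0)\le\gamma^2\sinh^2(\sqrt\kappa\,t)/\kappa$. As $\rho_0$ is arbitrary, $2\lambda\ge\kappa/\sinh^2(\sqrt\kappa\,t)>0$.

If $\kappa=0$, we combine \eqref{slow} with $L(t)^2\le t\,(E(0)-E(t))/\xi$. This gives $E(0)/2\le E(0)-E(t)\le\gamma^2t/\xi$, so $\tau\ge\xi/(4\lambda)$.

It remains to show that $\tau\ge1/(4\xi)$. For a fixed centered mollifier $G$, convexity and (A2) give $F_*\le F[\rho*G]\le\cV[\rho]+K$. So $\cV\ge-K_0$ for some $K_0$. Testing \eqref{kramers} against $|v|^2/2$, we find that the kinetic energy $\mathcal K$ satisfies
\[
(\mathcal K+\cV)'=-2\xi\mathcal K+d\xi\iint\Pi(f)\ge-2\xi(\mathcal K+\cV+K_0).
\]
Start from $M_{\rho_0}(v-v_0)$ and let $|v_0|\to\infty$, so that $E(0)=\frac12|v_0|^2+O(1)$. Let $m_2=\iint(1+|z|^2)f$. By \eqref{growth}, $\iint C(f)\ge-K(1+\ln m_2)$. The H-theorem then gives $\mathcal K\le\frac12|v_0|^2+K(1+\ln m_2)$, and in $\R^d$ we also have $\frac d{dt}\int|x|^2\rho\le m_2$. It follows that $m_2=O(|v_0|^2)$ at fixed $t$. Therefore $E(t)\ge\frac12|v_0|^2e^{-2\xi t}-O(\ln|v_0|)$, and $\tau\ge(\ln2)/(2\xi)$.
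\end{proof}

When $\gamma=0$, this proof gives $L=0$. So $M_\rho$ is a stationary solution for every critical point $\rho$.

\section*{8. Stability conditions}

We now work on the torus, where $\mathcal P_2$ is compact, with arbitrary potentials satisfying (A2). The size of a perturbation of a critical point $\rho_*$ is measured by $W(\rho,\rho_*)+|\cF[f]-F[\rho_*]|$. Small perturbations in this sense may contain vacuum and unbounded densities. The second variation of \cite[Sec.~4]{source} is
\[
Q(\zeta)=\int\frac{p'(\rho_*)}{2\rho_*}\,\zeta^2\,dx+I(\zeta).
\]

\begin{theorem}\label{stab}
On $\T^d$, for every $\xi>0$:

{\rm(i)} For every solution, all limit points of $\rho_t$ as $t\to\infty$ are critical points, at which $F=\lim\cF[f_t]$.

{\rm(ii)} An isolated critical point is asymptotically stable if it is a local minimum of $F$, and unstable otherwise.

{\rm(iii)} Let $\rho_*$ be continuous and positive, with $\psi'(\rho_*)+V+u*\rho_*$ constant. Suppose that $Q(\zeta)>0$ for all nonzero $\zeta\in L^2$ of mean zero. Then \eqref{PL} holds near $\rho_*$, with $F_*=F[\rho_*]$ and some $\lambda>0$. All sufficiently small perturbations relax to $M_{\rho_*}$ at the rate \eqref{rate}.

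{\rm(iv)} If moreover $\rho_*$ is the only critical point, then \eqref{PL} holds on $\mathcal P_2$ for some $\lambda>0$, and every solution obeys \eqref{rate}.
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{lyap} with $\kappa>0$, $\cB=\mathcal P_2$ and $F_*=\min F$. The function $E-Y\ge0$ is integrable, $E$ decreases to a limit $E_\infty$, and $Y$ is Lipschitz. Hence $Y\to E_\infty$. At a limit point $\rho$, continuity of $Y[\cdot]$ and lower semicontinuity of $F$ give
\[
E_\infty=Y[\rho]\le F[\rho]-F_*\le E_\infty .
\]
Thus $F[\sigma]\ge F[\rho]-\frac\kappa2W^2(\rho,\sigma)$ for all $\sigma$, and $|\partial F|(\rho)=0$.

(ii) A local minimum that is isolated among the critical points is strict. By compactness, the minimum of $F$ on any small sphere around it exceeds $F[\rho_*]$. Since $F[\rho_t]\le\cF[f_0]$, small perturbations never reach that sphere, and they converge by (i). If $\rho_*$ is not a local minimum, there are $\rho_0\to\rho_*$ with $F[\rho_0]<F[\rho_*]$, and $F[\rho_0]\to F[\rho_*]$ by lower semicontinuity. By (i), solutions starting from $M_{\rho_0}$ accumulate at critical points other than $\rho_*$. They therefore leave a fixed neighborhood.

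(iii) The form $I$ is compact on $L^2$, so $Q(\zeta)\ge c\|\zeta\|_2^2$ for $\zeta$ of mean zero. Put $\eta=\rho-\rho_*$ and
\[
\cR=\int\bigl(\psi(\rho)-\psi(\rho_*)-\psi'(\rho_*)\eta\bigr)dx,\qquad\cE=F[\rho]-F_*=\cR+I(\eta).
\]
The integrand of $\cR$ is at least $c\min(\eta^2,|\eta|)$.

We first treat small $\cR$, for which $\|\eta\|_1^2\le K\cR$. Let $G$ be a smooth even mollifier supported in a ball of radius $\delta$, and let $\zeta=\eta*G$. Then $\|\zeta\|_\infty\to0$ as $\cR\to0$. Below, the symbol $o(\cdot)$ refers to the limit $\cR\to0$ followed by $\delta\to0$, and $K$ does not depend on $\delta$. We claim that
\begin{equation}\label{claims}
I(\zeta)=I(\eta)+o(\cR),\qquad Q(\zeta)\le\cE+o(\cR),\qquad W^2(\rho,\rho_*+\zeta)=o(\cR).
\end{equation}
The first claim follows from $\|u*G*G-u\|_\infty\le K\delta$.

For the second, let $\eta_1=\eta\,\mathbf 1_{|\eta|\le\delta}$. Then $\|\eta-\eta_1\|_1\le K\cR/\delta$, so $\|\zeta-\eta_1*G\|_2^2=o(\cR)$. By Jensen's inequality and the continuity of $\psi''$ and $\rho_*$,
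\[
\tfrac12\int\psi''(\rho_*)(\eta_1*G)^2\le\tfrac12\int\bigl(\psi''(\rho_*)*G\bigr)\eta_1^2\le\cR+o(\cR).
\]
Adding $I(\zeta)$ gives the claim.

For the third, we use the inequality \cite{peyre}
\begin{equation}\label{peyre}
W^2(\mu,\nu)\le\frac4{\inf\nu}\,\|\mu-\nu\|_{\dot H^{-1}}^2 ,
\end{equation}
valid for nonnegative densities of equal mass. Write $\eta=\eta_2+\eta_3$ with $\eta_3=(\eta-1)_+$, so that $\|\eta_2\|_2^2+\|\eta_3\|_1\le K\cR$. For small $\cR$ we have $\rho_*+\eta_2*G\ge\frac12\min\rho_*$. By \eqref{peyre}, moving $\rho_*+\eta_2$ to $\rho_*+\eta_2*G$ costs at most $K\delta^2\|\eta_2\|_2^2$. Moving $\eta_3$ to $\eta_3*G$ costs at most $\delta^2\|\eta_3\|_1$. This proves \eqref{claims}.

Since $|I(\zeta)|\le KQ(\zeta)$, \eqref{claims} gives $\cR=\cE-I(\eta)\le K\cE+o(\cR)$. Hence $\cR\le K\cE$ and $\|\zeta\|_2^2\le K\cE$. Now take $\sigma=\rho_*+(1-\epsilon)\zeta$ with $0<\epsilon<1$. By Taylor's formula, \eqref{claims} and \eqref{peyre},
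\[
F[\sigma]-F_*\le\bigl((1-\epsilon)^2+o(1)\bigr)\cE,\qquad W(\rho,\sigma)\le\bigl(K\epsilon+o(1)\bigr)\sqrt\cE .
\]
Inserting this in \eqref{hwi}, we find
\[
\bigl(2\epsilon-K\epsilon^2-o(1)\bigr)\cE\le\bigl(K\epsilon+o(1)\bigr)|\partial F|(\rho)\sqrt\cE .
\]
We fix $\epsilon$, then $\delta$, then $\cR_0$ small enough. This proves \eqref{PL} for $\cR\le\cR_0$.

If $\cR>\cR_0$ and $W=W(\rho,\rho_*)$ is small enough, then $\cE\ge\cR_0-KW^2\ge\max(1,\kappa)W^2$. Inequality \eqref{hwi} with $\sigma=\rho_*$ gives $\sqrt\cE\le2|\partial F|(\rho)$. So \eqref{PL} holds on a ball around $\rho_*$, in which $\cE$ vanishes only at $\rho_*$. Theorem \ref{main} now applies to small perturbations.

(iv) The global minimizer of $F$ is critical, so it is $\rho_*$. Let $D$ be the diameter of $\mathcal P_2$. Where $\cE\ge\max(1,\kappa D^2)$, \eqref{hwi} gives $\sqrt\cE\le2D|\partial F|$. The set where $\cE\le\max(1,\kappa D^2)$, with the open ball of (iii) removed, is compact. On it the slope is positive and lower semicontinuous, hence bounded below by a positive constant.
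\end{proof}

\section*{9. Particular examples}

{\it (i) Boltzmann entropy.} For $C=f\ln f$ and $u=0$, \eqref{PL} is the logarithmic Sobolev inequality for the measure $e^{-V}dx$, normalized. The choice $\xi=\omega$ gives
\[
r=\frac{2\lambda}{7\sqrt{\lambda+\kappa}} .
\]
This is the entropic counterpart of the $L^2$ rate of \cite{CLW}, and it holds for arbitrarily small $\lambda/\kappa$. Under the condition of \cite{LL}, the Talagrand constant $\lambda_T$ exceeds $\kappa$, and \eqref{hwi} gives $\lambda\ge(\lambda_T-\kappa)^2/(4\lambda_T)$. Then \eqref{rate} recovers the order of their long-time rate. Unlike \cite{LL}, we assume that $\nabla^2V$ is bounded above, but this bound does not enter \eqref{rate}.

{\it (ii) Tsallis entropy on the torus.} The function $C=(f^q-f)/(q-1)$ gives $\Pi=f^q$ and satisfies (A1) for every $q>1$. If $V=u=0$, \eqref{hwi} shows that critical points are minimizers, so $\rho_*=1$ is the only one. By Theorem \ref{stab}(iv), every solution converges exponentially in free energy and in $L^1$, at a rate depending only on $q$, $d$ and $\xi$. This is the conclusion of \cite{CKS} without its conditional bounds. With $V=0$ and an interaction $u$, the uniform state is nonlinearly exponentially stable whenever the Fourier coefficients of $u$ satisfy the Jeans-type condition $p'(1)+\hat u(n)>0$ for all $n\ne0$.

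{\it (iii) Confined systems.} In $\R^d$, let $\nabla^2V\ge\lambda>0$ and let $u$ be convex. Then $F$ is $\lambda$-convex along geodesics, which implies \eqref{PL} \cite[Sec.~2.4]{AGS}. So \eqref{rate} holds with $\kappa=0$, for every entropy satisfying (A1) and in every dimension.

{\it (iv) Self-similar spreading.} Consider $\partial_tf+v\cdot\nabla_xf=\Delta_vf^q$ with $1<q<1+1/d$. The self-similar variables of \cite{BCD} turn it into \eqref{kramers} with
\[
\lambda=\frac{1+d-dq}{3-d+dq},\qquad V=\frac\lambda2|x|^2,\qquad u=0,\qquad\xi=1+\lambda,\qquad\Pi=f^q/\xi,
\]
and with the new time $(1-\lambda)^{-1}\ln(1+(1-\lambda)t)$. The equilibrium is bounded with compact support and $q<2$, so we may take $\alpha=0$ in \eqref{ck}. The $L^1$ distance to the fundamental solution, shifted in time by $1/(1-\lambda)$, is therefore $O(t^{-r/(2-2\lambda)})$, where $r$ is given by \eqref{rate} with $\kappa=0$. For $q>1$, this adds a rate to the convergence theorem of \cite{BCD} and removes its trapping assumption.

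\section*{10. Conclusion}

The Smoluchowski free energy was introduced to describe the limit of high friction. We have shown that it also decides whether the generalized Kramers equation relaxes exponentially at any friction, and that for convex potentials it fixes the relaxation time up to a universal factor. On the torus, it decides the nonlinear stability of isolated equilibria.

Several models of \cite{source} are not covered. The Newtonian potential violates (A2). The Fermi--Dirac entropy and the Tsallis entropies with $q<1$ violate (A1), and for $q<1$ Lemma \ref{convex} is false. The generalized Landau equation conserves energy and would require a microcanonical counterpart of \eqref{second}.

\begin{thebibliography}{99}
\small
\bibitem{gt} P.-H. Chavanis, Phys. Rev. E {\bf 68}, 036108 (2003).
\bibitem{source} P.-H. Chavanis, {\it Generalized kinetic equations and effective thermodynamics}, arXiv:cond-mat/0407385 (2004).
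\bibitem{villani} C. Villani, {\it Hypocoercivity}, Mem. Amer. Math. Soc. {\bf 202} (2009).
\bibitem{MR} P. Monmarch\'e and J. Reygner, {\it Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions}, Probab. Theory Related Fields (2025).
\bibitem{CLW} Y. Cao, J. Lu and L. Wang, Arch. Ration. Mech. Anal. {\bf 247}, 90 (2023).
\bibitem{lu} J. Lu, {\it A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics}, arXiv:2605.01933.
\bibitem{monmarche} P. Monmarch\'e, {\it Nesterov acceleration for the Wasserstein minimization of displacement-convex free energies}, arXiv:2605.13186.
\bibitem{LL} B. Li and J. Lu, {\it Space-time HWI inequalities and the Wasserstein current for kinetic equations}, arXiv:2611.04831.
\bibitem{BDM} \'E. Bouin, J. Dolbeault and A. Mellet, {\it Nonlinear kinetic Fokker--Planck equations: existence and diffusion limits}, arXiv:2606.31899.
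\bibitem{BCD} G. Brigati, G. Carlier and J. Dolbeault, {\it The fundamental solution of a nonlinear kinetic Fokker--Planck equation}, arXiv:2603.26650.
\bibitem{CKS} J. A. Carrillo, D. Koo and S. Song, {\it Conditional hypocoercivity for nonlinear kinetic Fokker--Planck equations}, arXiv:2607.26616.
\bibitem{CCT} J. A. Carrillo, Y.-P. Choi and O. Tse, Comm. Math. Phys. {\bf 365}, 329 (2019).
\bibitem{DD} D. Davis and D. Drusvyatskiy, SIAM J. Optim. {\bf 29}, 207 (2019).
\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. {\bf 367}, 3807 (2015).
\bibitem{prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{mccann} R. J. McCann, Adv. Math. {\bf 128}, 153 (1997).
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser (2008).
\bibitem{CJMTU} J. A. Carrillo, A. J\"ungel, P. A. Markowich, G. Toscani and A. Unterreiter, Monatsh. Math. {\bf 133}, 1 (2001).
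\bibitem{dobrushin} R. L. Dobrushin, Funct. Anal. Appl. {\bf 13}, 115 (1979).
\bibitem{vazquez} J. L. V\'azquez, {\it The Porous Medium Equation}, Oxford University Press (2007).
\bibitem{cordero} D. Cordero-Erausquin, C. R. Acad. Sci. Paris S\'er. I {\bf 329}, 199 (1999).
\bibitem{OV} F. Otto and C. Villani, J. Funct. Anal. {\bf 173}, 361 (2000).
\bibitem{ekeland} I. Ekeland, J. Math. Anal. Appl. {\bf 47}, 324 (1974).
\bibitem{komornik} V. Komornik, {\it Exact Controllability and Stabilization: The Multiplier Method}, Masson--Wiley (1994).
\bibitem{EL} A. Eberle and F. L\"orler, {\it Non-reversible lifts of reversible diffusion processes and relaxation times}, Probab. Theory Related Fields (2024).
\bibitem{peyre} R. Peyre, ESAIM Control Optim. Calc. Var. {\bf 24}, 1489 (2018).
\end{thebibliography}

\end{document}
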